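\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage[margin=3cm]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}
\newtheorem{conj}{Conjecture}

\title{List Coloring and Fractional Coloring in the Erd\H{o}s--Hajnal Problem with Many Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how few edges an $n$-uniform hypergraph can have if it is not $r$-colorable. Let $m(n,r)$ be this minimum, and let $m_c(n,r)$ be the corresponding minimum for list coloring. Cherkashin and Petrov proved that, for fixed $n$, both $m(n,r)/r^n$ and $m_c(n,r)/r^n$ converge, and left open whether $m_c(n,r)=m(n,r)$. We settle the asymptotic form of this question by showing that the two limits are equal for every $n$. The same limit $L_n$ governs online list coloring and fractional coloring, and in all four cases we obtain a power-saving error term. These results follow from a coloring criterion for lists of unequal sizes whose constant is best possible. Moreover, we prove that $L_n\le(\mathrm e+o(1))n^2\ln n$, which improves the bound of Akolzin and Shabanov by a factor of order $n$. The exact equality $m_c(n,r)=m(n,r)$ remains open in general, and we propose a conjecture on the second-order term.
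\end{abstract}

\section{Introduction}

An \emph{$n$-graph} is a finite $n$-uniform hypergraph $H=(V,E)$, where $n\ge2$, and we write $e(H)=|E|$. A set of vertices is \emph{independent} if it contains no edge, and a coloring is \emph{proper} if all its color classes are independent. The following problem goes back to Erd\H{o}s and Hajnal \cite{EH61}: Determine the least number $m(n,r)$ of edges in an $n$-graph with no proper $r$-coloring. We are interested in the range where $n$ is fixed and $r$ is large.

The complete $n$-graph on $(n-1)r+1$ vertices is not $r$-colorable, and Erd\H{o}s \cite{Erdos79} conjectured that it is extremal for large $r$. Alon \cite{Alon85} disproved this for large $n$ by means of Tur\'an systems. He also showed that $m(n,r)$ has order $r^n$. Akolzin and Shabanov obtained the following estimates for the dependence on $n$.

\begin{thm}\cite{AS16}\label{thm:AS}
There are absolute constants $c,C>0$ such that, for all $r>n$,
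\[
c\,\frac{n}{\ln n}\,r^n\le m(n,r)\le C\,n^3\ln n\cdot r^n .
\]
\end{thm}

An $n$-graph is \emph{$r$-choosable} if, whenever every vertex is given a list of $r$ colors, there is a proper coloring from the lists. Let $m_c(n,r)$ be the least number of edges in an $n$-graph that is not $r$-choosable. Clearly $m_c(n,r)\le m(n,r)$. In an unpublished argument reported in \cite{CP20}, Sudakov showed that $m_c(n,r)\ge cr^n$ for an absolute constant $c>0$ and all $r>r_0(n)$. Confirming a conjecture of Alon, and extending it to lists, Cherkashin and Petrov proved the following.

\begin{thm}\cite{CP20}\label{thm:CP}
For every $n\ge 2$, both
\begin{itemize}
\item[(i)] $m(n,r)/r^n$ and
\item[(ii)] $m_c(n,r)/r^n$
\end{itemize}
tend to finite positive limits as $r\to\infty$.
\end{thm}

Their proof treats the two sequences separately, so it does not compare the limits, and it gives no rate of convergence. They point out that it is not known whether $m_c(n,r)=m(n,r)$ for all $n$ and $r$ \cite[Section 1.3]{CP20}. In the range of Theorem \ref{thm:CP}, the first question is therefore whether the two limits agree. This cannot be decided one hypergraph at a time, since already bipartite graphs may need arbitrarily long lists.

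\subsection{Our contribution}

We show that the limits agree for every $n$, without determining their value. To do so we place both problems between two others.

The first is online list coloring, introduced by Schauz \cite{Schauz09} and Zhu \cite{Zhu09}. Let $f:V\to\mathbb N$. In each round of a game, Lister presents a non-empty set of uncolored vertices, and Painter gives a new color to an independent (possibly empty) subset of it. Lister wins if some vertex $v$ has been presented $f(v)$ times and is still uncolored. Painter wins if all vertices get colored before this happens. We call $H$ \emph{$f$-paintable} if Painter has a winning strategy. In that case $H$ can be colored from any lists of sizes $f(v)$, because Lister may go through the colors in turn and present the uncolored vertices whose lists contain the current color. Let $m_p(n,r)$ be the least number of edges in an $n$-graph that is not $r$-paintable.

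The second is fractional coloring. The \emph{fractional chromatic number} $\chi_f(H)$ is the least $K$ such that some random independent set contains each vertex with probability at least $1/K$. Let $m_f(n,r)$ be the least number of edges in an $n$-graph with $\chi_f(H)>r$, and put
\[
L_n=\liminf_{r\to\infty}\frac{m_f(n,r)}{r^n}.
\]

Our main result is the following.

\begin{restatable}{thm}{mainthm}\label{thm:main}
For every $n\ge2$ we have $0<L_n<\infty$, and for all sufficiently large $r$,
\[
\left(1-7n\,r^{-1/(6n^2)}\right)L_nr^n\le m_p(n,r)\le m_c(n,r)\le m(n,r)\le m_f(n,r)\le L_n(r+1)^n .
\]
In particular, both limits in Theorem \ref{thm:CP} are equal to $L_n$.
\end{restatable}

The proof does not use Theorem \ref{thm:CP}. Note that every asymptotic lower bound on $m(n,r)$ now holds for list coloring and online list coloring as well. For instance, by Theorem \ref{thm:AS} the constant in Sudakov's bound can be replaced by $cn/\ln n$, and Cherkashin's bound for $3$-graphs \cite{Cher19} gives $m_c(3,r)\ge(4/\mathrm e^2-o(1))r^3$.

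We deduce the lower bound from a weighted statement in which the lists may have different sizes.

\begin{restatable}{thm}{localthm}\label{thm:local}
Let $n\ge2$ and let $\varepsilon>0$ be sufficiently small in terms of $n$. Let $H=(V,E)$ be an $n$-graph with at most $\exp(\varepsilon^{-1/2})$ vertices, and let $f:V\to\mathbb N$ satisfy both
\begin{itemize}
\item[(i)] $f(v)\ge\varepsilon^{-6n^2}$ for all $v\in V$ and
\item[(ii)] $\displaystyle\sum_{e\in E}\ \prod_{v\in e}\frac1{f(v)}\le(1-7n\varepsilon)L_n$.
\end{itemize}
Then $H$ is $f$-paintable.
\end{restatable}

The constant $L_n$ in (ii) is best possible, even for ordinary coloring. We also improve the upper bound of Theorem \ref{thm:AS}.

\begin{restatable}{thm}{upperthm}\label{thm:upper}
As $n\to\infty$, we have $L_n\le(\mathrm e+o(1))n^2\ln n$. Moreover, $m(n,r)=O(n^2\ln n\cdot r^n)$ uniformly for $r\ge n$.
\end{restatable}

In removing one class at a time, the proof of Theorem \ref{thm:local} follows the work of Gutin, Nielsen, Yeo and Zhou on judicious partitions of weighted graphs \cite[Section 4]{GNYZ25}. To find a $k$-partition, they build one part at a time. They trim a candidate part until it just passes a threshold, so that the overshoot is controlled by the weighted degree of a single vertex. They then show that this part is incident with enough weight for the induction hypothesis to apply to what is left. Lemma \ref{lem:peel} below is a step of this kind for hypergraphs, with edge weights determined by the current list sizes. The candidate part in \cite{GNYZ25} comes from a maximum $k$-cut, whereas ours comes from applying the definition of $L_n$ to a blow-up.

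Several other ingredients are also borrowed. Removing independent sets one at a time was used earlier to get a weak lower bound on $m(n,r)$ (see \cite{Cher19}), and random splitting of the colors appears in \cite{CP20}. Potential functions for coloring games go back to Erd\H{o}s and Selfridge \cite{ES73}, and fractional colorings with vertex-dependent demands were studied by Kelly and Postle \cite{KP24}.

\section{Fractional colorings}\label{sec:frac}

In Sections \ref{sec:frac} and \ref{sec:online}, $n$ is fixed, we write $L=L_n$, and implicit constants may depend on $n$. For $w:V\to\mathbb R_{\ge0}$ and $X\subseteq V$, let $w(X)=\sum_{v\in X}w(v)$. We call $w$ \emph{feasible} if $w(X)\le1$ for every independent set $X$. By linear programming duality, $\chi_f(H)$ is the maximum of $w(V)$ over all feasible $w$. For $x\in\mathbb R_{\ge0}^V$ and $A\subseteq V$, put
\[
x_A=\prod_{v\in A}x_v\qquad\text{and}\qquad\Phi(H,x)=\sum_{e\in E}x_e .
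\]

We begin with a crude bound, which follows from the standard deletion method.

\begin{lemma}\label{lem:crude}
Let $H=(V,E)$ be an $n$-graph and let $z\in(0,1]^V$.
\begin{itemize}
\item[(a)] If $\sum_{e\ni v}z_{e\setminus\{v\}}\le1$ for every $v$, then some random independent set contains each vertex $v$ with probability at least $z_v/4$.
\item[(b)] If $\Phi(H,z)\le K$, then some random independent set contains each vertex $v$ with probability at least $z_v/(4+nK)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), select each vertex $v$ independently with probability $z_v/2$, and discard all vertices that lie in a fully selected edge. Given that $v$ is selected, it is discarded with probability at most $2^{1-n}\le1/2$.

For (b), let $B$ be the set of vertices that violate the condition in (a). Then $\sum_{v\in B}z_v\le n\Phi(H,z)\le nK$. With probability $4/(4+nK)$, take the set given by (a) for $H-B$. For each $v\in B$, take $\{v\}$ with probability $z_v/(4+nK)$. With the remaining probability take the empty set.
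\end{proof}

Applying (b) with $z_v=e(H)^{-1/n}$ gives $\chi_f(H)\le(n+4)e(H)^{1/n}$ whenever $e(H)\ge1$. The complete $n$-graph on $(n-1)r+1$ vertices has $\chi_f>r$. Hence $0<L<\infty$. By the definition of $L$, as $K\to\infty$,
\begin{equation}\label{eq:def}
\chi_f(H)\ge K\quad\Longrightarrow\quad e(H)\ge(L-o(1))K^n .
\end{equation}

The next lemma uses the pipage rounding of Ageev and Sviridenko \cite{AgS04}.

\begin{lemma}\label{lem:thin}
For every $r\ge1$, we have $m_f(n,r)\le L(r+1)^n$.
\end{lemma}

\begin{proof}
Let $R\ge r+1$, let $H$ have $m_f(n,R)$ edges and $\chi_f(H)>R$, and let $w$ be feasible with $w(V)\ge R$. By deleting the vertices of weight zero, we may assume that $w$ is positive. Start with $z_v=(r+1)/R$ for all $v$. Then
\begin{equation}\label{eq:pipage}
\sum_{v\in V}w(v)z_v\ge r+1\qquad\text{and}\qquad\Phi(H,z)\le\left(\frac{r+1}R\right)^nm_f(n,R).
\end{equation}

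Suppose that $z_u,z_v\in(0,1)$ for two distinct vertices $u$ and $v$. Replace these coordinates by $z_u+sw(v)$ and $z_v-sw(u)$, where $s$ ranges over the largest interval that keeps both in $[0,1]$. The first sum in \eqref{eq:pipage} does not change. As $\Phi$ is multilinear with non-negative coefficients, it is a concave function of $s$ and attains its minimum at an endpoint. Thus we can make one more coordinate integral while preserving \eqref{eq:pipage}.

Repeat this until at most one coordinate is fractional, and let $W=\{v:z_v=1\}$. Since each vertex has weight at most $1$, we have $w(W)>r$, so $\chi_f(H[W])>r$. Also $e(H[W])\le\Phi(H,z)$. Therefore
\[
m_f(n,r)\le(r+1)^n\,\frac{m_f(n,R)}{R^n},
\]
and taking the lower limit as $R\to\infty$ completes the proof.
\end{proof}

We now turn \eqref{eq:def} into a statement about a single weighted hypergraph.

\begin{lemma}\label{lem:blowup}
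Let $H=(V,E)$ be an $n$-graph, let $x\in(0,\xi]^V$, and put $S=\sum_{v\in V}x_v$. Let $w:V\to\mathbb R_{\ge0}$, and let $\alpha$ be the maximum of $w(X)$ over all independent sets $X$. Then
\[
\sum_{v\in V}w(v)x_v\le\alpha\left(\left(\frac{\Phi(H,x)+\xi S^{n-1}}{L}\right)^{1/n}+\xi\right).
\]
\end{lemma}

\begin{proof}
If $\alpha=0$, then $w=0$, so by scaling we may assume that $\alpha=1$. Let $B$ consist of $n-2$ vertices of largest weight, or of all vertices if there are fewer. Every set of at most $n-1$ vertices is independent. Hence $\sum_{v\in B}w(v)x_v\le\xi$, and $w(v)\le1/(n-1)$ for every $v\notin B$. Put $\kappa=\sum_{v\notin B}w(v)x_v$. It suffices to show that
\begin{equation}\label{eq:kappa}
L\kappa^n\le\Phi(H,x)+\xi S^{n-1},
\end{equation}
and we may assume that $\kappa>0$.

For a large integer $T$, replace each $v\notin B$ by $\lfloor Tx_v\rfloor$ copies of weight $w(v)$. Define an $n$-graph $H_T$ on these copies with edges of two kinds: the $n$-sets consisting of one copy of each vertex of an edge of $H-B$, and all $n$-sets containing two copies of the same vertex. Then
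\[
e(H_T)\le T^n\Phi(H,x)+\sum_{v\in V}(Tx_v)^2(TS)^{n-2}\le T^n\left(\Phi(H,x)+\xi S^{n-1}\right).
\]

Let $X$ be independent in $H_T$. If $|X|\le n-1$, then $X$ has weight at most $1$, because each copy has weight at most $1/(n-1)$. If $|X|\ge n$, then $X$ contains at most one copy of each vertex, and the corresponding vertices are independent in $H$. So again $X$ has weight at most $1$. Thus the weights are feasible for $H_T$, and $\chi_f(H_T)\ge T\kappa-w(V)$. Letting $T\to\infty$ in \eqref{eq:def} gives \eqref{eq:kappa}.
\end{proof}

\section{Online list colorings}\label{sec:online}

Let $\varepsilon>0$ be sufficiently small in terms of $n$, and put
\[
\theta=\varepsilon^3,\qquad\delta=\varepsilon\theta^{n-1}=\varepsilon^{3n-2},\qquad\xi=\varepsilon^{6n^2-3}.
\]
These values are chosen so that
\begin{equation}\label{eq:small}
\xi\delta^{1-2n}=\varepsilon^{7n-5}\le\varepsilon^2 .
\end{equation}
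For an $n$-graph $H=(V,E)$ and $x\in\mathbb R_{\ge0}^V$, define
\[
\Psi(H,x)=\Phi(H,x)+\delta\sum_{v\in V}x_v .
\]
One should think of $1/x_v$ as the number of colors still available at $v$. The loss of one color then replaces $x_v$ by $x_v/(1-x_v)$. The following lemma says that, wherever a color is offered, it can be used on a set whose removal pays for this loss.

\begin{lemma}\label{lem:peel}
Let $H=(V,E)$ be an $n$-graph, let $x\in(0,\xi]^V$ satisfy $\Psi(H,x)\le(1-2\varepsilon)^nL$, and let $U\subseteq V$. Put $x'_v=x_v/(1-x_v)$ for $v\in U$ and $x'_v=x_v$ for $v\notin U$. Then there is an independent set $X\subseteq U$ such that
\[
\Psi(H-X,x')\le\Psi(H,x).
\]
\end{lemma}

\begin{proof}
We may assume that $U\ne\emptyset$. Let $S=\sum_{v\in V}x_v$, and note that $S\le L/\delta$. Define the weighted degree of a vertex $v$, and a threshold $\tau>0$, by
\[
w(v)=\delta x_v+\sum_{e\ni v}x_e\qquad\text{and}\qquad\tau=\sum_{v\in U}w(v)x_v .
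\]
Since $w(V)\le n\Psi(H,x)\le nL$, we have
\begin{equation}\label{eq:tau}
\tau\le nL\xi\qquad\text{and}\qquad\max_{v\in V}w(v)\le\xi(\delta+S^{n-1})=O(\xi\delta^{1-n}).
\end{equation}

\begin{claim}\label{cl:X}
There is an independent set $X\subseteq U$ with $w(X)\ge(1+\varepsilon)\tau$ and $w(X)=O(\xi\delta^{1-n})$.
\end{claim}

\begin{proof}
Let $\alpha$ be the largest weight of an independent subset of $U$. By \eqref{eq:small}, both $\xi$ and $\xi S^{n-1}$ are $O(\varepsilon^2)$. Applying Lemma \ref{lem:blowup} to $H[U]$ therefore gives
\[
\tau\le\alpha\left(1-2\varepsilon+O(\varepsilon^2)\right)\le(1-\varepsilon)\alpha,
\]
so $\alpha\ge(1+\varepsilon)\tau$. Start with an independent subset of $U$ of weight $\alpha$, and remove vertices one by one for as long as the weight stays at least $(1+\varepsilon)\tau$. The final set $X$ satisfies $w(X)\le(1+\varepsilon)\tau+\max_vw(v)$. By \eqref{eq:tau}, this proves Claim \ref{cl:X}.
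\end{proof}

Fix such a set $X$. The upper bound on $w(X)$ ensures that little weight is counted more than once.

\begin{claim}\label{cl:gain}
$\Psi(H-X,x)\le\Psi(H,x)-\left(1-O(\varepsilon^2)\right)w(X)$.
\end{claim}

\begin{proof}
An edge that meets $X$ in $i\ge1$ vertices is counted $i$ times in $w(X)$, and $i-1\le\binom i2$. Hence
\[
\Psi(H,x)-\Psi(H-X,x)\ge w(X)-\sum_{\{u,v\}\in\binom X2}\ \sum_{e\supseteq\{u,v\}}x_e
\ge w(X)-\Big(\sum_{v\in X}x_v\Big)^2S^{n-2}.
\]
As $w(v)\ge\delta x_v$ for all $v$, we have $\sum_{v\in X}x_v\le w(X)/\delta$. By Claim \ref{cl:X} and \eqref{eq:small}, the subtracted term is at most
\[
w(X)^2\delta^{-2}(L/\delta)^{n-2}=O(\xi\delta^{1-2n})\,w(X)=O(\varepsilon^2)\,w(X),
\]
which proves Claim \ref{cl:gain}.
\end{proof}

\begin{claim}\label{cl:loss}
$\Psi(H-X,x')\le\Psi(H-X,x)+\left(1+O(\varepsilon^2)\right)\tau$.
\end{claim}

\begin{proof}
Let $A$ be an edge or a single vertex, and put $s_A=\sum_{v\in A\cap U}x_v\le n\xi$. Then
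\[
x'_A\le\frac{x_A}{1-s_A}\le x_A+\frac{s_Ax_A}{1-n\xi}.
\]
Moreover, exchanging the order of summation gives
\[
\sum_{e\in E}s_ex_e+\delta\sum_{v\in V}s_{\{v\}}x_v=\sum_{v\in U}x_vw(v)=\tau .
\]
Thus the increase is at most $\tau/(1-n\xi)$, which proves Claim \ref{cl:loss}.
\end{proof}

By the three claims,
\[
\Psi(H-X,x')-\Psi(H,x)\le\left(1+O(\varepsilon^2)\right)\tau-\left(1-O(\varepsilon^2)\right)(1+\varepsilon)\tau\le0 . \qedhere
\]
\end{proof}

Lemma \ref{lem:peel} does not apply when there are too many vertices of small degree, or when some lists have become too short. We set both kinds of vertices aside and color them in a small random fraction of the rounds.

\localthm*

\begin{proof}
The game is finite and has perfect information, so one of the players has a winning strategy. It therefore suffices to give a randomized strategy for Painter that wins with positive probability against any fixed strategy of Lister.

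Put $y_v=1/f(v)$. Call a vertex $v$ \emph{light} if $\sum_{e\ni v}y_{e\setminus\{v\}}\le\theta^{n-1}$, and \emph{heavy} otherwise. By (ii),
\begin{equation}\label{eq:heavy}
\sum_{v\text{ heavy}}y_v\le\frac{n\Phi(H,y)}{\theta^{n-1}}\le\frac{nL}{\theta^{n-1}} .
\end{equation}
Each heavy vertex $v$ has a counter $c_v$, which starts at $\lceil(1-3\varepsilon)f(v)\rceil$ and never drops below $t_v=\lceil\theta f(v)\rceil$. An uncolored heavy vertex is \emph{active} if $c_v>t_v$ and \emph{frozen} if $c_v=t_v$. At any moment, let $G$ be the subhypergraph induced by the uncolored heavy vertices, and let $x_v=1/c_v$. By (i), we always have $x_v\le1/(\theta f(v))\le\xi$.

Painter will maintain the inequality
\begin{equation}\label{eq:inv}
\Psi(G,x)\le(1-2\varepsilon)^nL .
\end{equation}
It holds at the start, since (ii) and \eqref{eq:heavy} give
\[
\Psi(G,x)\le\frac{(1-7n\varepsilon)L}{(1-3\varepsilon)^n}+\frac{n\varepsilon L}{1-3\varepsilon}
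=\left(1-3n\varepsilon+O(\varepsilon^2)\right)L\le(1-2\varepsilon)^nL .
\]

After Lister presents a set $P$, Painter makes one of the following moves, chosen independently of everything that has happened so far.

\begin{itemize}
\item[(a)] With probability $1-\varepsilon$, she applies Lemma \ref{lem:peel} to $G$ and $x$, with $U$ the set of active vertices in $P$. She colors $X$ and decreases the counter of each vertex of $U\setminus X$ by one. This replaces $x$ by $x'$, so \eqref{eq:inv} is preserved.

\item[(b)] With probability $\varepsilon/2$, she applies Lemma \ref{lem:crude}(a) to the subhypergraph induced by the light vertices, with $z_v=y_v/\theta$. She colors the vertices of the resulting random set that lie in $P$. Each light vertex $v\in P$ is colored with probability at least $1/(4\theta f(v))$.

\item[(c)] With probability $\varepsilon/2$, she applies Lemma \ref{lem:crude}(b) to the subhypergraph induced by the frozen vertices, with $z=x$ and $K=L$. This is allowed by \eqref{eq:inv}. She colors the vertices of the resulting random set that lie in $P$. Since $t_v\le2\theta f(v)$, each frozen vertex $v\in P$ is colored with probability at least $1/(2\theta f(v)(4+nL))$.
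\end{itemize}

Each move colors an independent subset of $P$, and moves (b) and (c) cannot increase $\Psi(G,x)$. Say that a vertex $v$ \emph{fails} if it is presented $f(v)$ times without being colored. We bound the probability of this event in two cases.

\medskip
{\bf Case 1: $v$ is light.} Whatever the history of the game, each presentation of $v$ colors it with probability at least $\varepsilon/(8\theta f(v))$. Hence $v$ fails with probability at most
\[
\exp\left(-\frac{\varepsilon}{8\theta}\right)=\exp\left(-\frac1{8\varepsilon^2}\right).
\]

{\bf Case 2: $v$ is heavy.} Consider the first $\lceil(1-\varepsilon)f(v)\rceil$ rounds in which $v$ is presented. Painter chooses her move after $P$ is known, so each of these rounds uses move (a) independently with probability $1-\varepsilon$. By Hoeffding's inequality, the probability that all these rounds take place and at most $(1-3\varepsilon)f(v)$ of them use move (a) is at most $\exp(-2\varepsilon^2f(v))\le\exp(-1/\varepsilon)$.

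If more than $(1-3\varepsilon)f(v)$ of them use move (a), then $v$ is colored or frozen at the end of these rounds. To fail, $v$ must then survive at least $\varepsilon f(v)/2$ further presentations while frozen. Each of these colors it with conditional probability at least $\varepsilon/(4\theta f(v)(4+nL))$. Hence $v$ fails with probability at most
\[
\exp\left(-\frac1\varepsilon\right)+\exp\left(-\frac1{8(4+nL)\varepsilon}\right).
\]

In both cases the probability is $\exp(-\Omega(1/\varepsilon))$. As there are at most $\exp(\varepsilon^{-1/2})$ vertices, with positive probability no vertex fails, and then Painter wins.
\end{proof}

\mainthm*

\begin{proof}
We saw in Section \ref{sec:frac} that $0<L<\infty$, and the last inequality is Lemma \ref{lem:thin}. An $r$-paintable $n$-graph is $r$-choosable, an $r$-choosable one is $r$-colorable, and an $r$-colorable one has $\chi_f\le r$. This gives the three middle inequalities.

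For the first inequality, let $r$ be large and put $\varepsilon=r^{-1/(6n^2)}$. Let $H$ have at most $(1-7n\varepsilon)Lr^n$ edges. Painter can color an isolated vertex the first time it is presented, so we may assume that there are none. Then $|V(H)|\le nLr^n\le\exp(\varepsilon^{-1/2})$. By Theorem \ref{thm:local} with $f(v)=r$ for all $v$, the $n$-graph $H$ is $r$-paintable.
\end{proof}

The following example shows that $L_n$ cannot be replaced by a larger constant in Theorem \ref{thm:local}. Take an $n$-graph without isolated vertices that has $m(n,r)$ edges and is not $r$-colorable, and let $f(v)=r$ for all $v$. For large $r$ and $\varepsilon=r^{-1/(6n^2)}$, condition (i) and the bound on the number of vertices hold. By Lemma \ref{lem:thin}, the sum in (ii) is at most $(1+1/r)^nL_n$.

\section{An upper bound on the limit}\label{sec:upper}

In this section $n$ tends to infinity. As in \cite{Alon85,AS16}, we construct large $n$-graphs with no large independent set. Following the approach of Sidorenko \cite{Sid97}, we blow up a fixed $n$-graph. If every $n$-set with two vertices in one part is made an edge, then the number of parts has to be exponential in $n\ln n$. We make an $n$-set an edge for this reason only when it has about $n/2$ repetitions. Polynomially many parts then suffice, and this saves the factor $n$.

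\upperthm*

\begin{proof}
Let $n$ be large, and put
\[
a=n^2,\qquad M=100n^3,\qquad j=\lfloor n/2\rfloor,\qquad p=\frac{a\ln(\mathrm eM/a)+n}{\binom an}.
\]
Choose each $n$-subset of $\{1,\dots,M\}$ independently with probability $p$. The probability that some $a$-set contains no chosen set is at most
\[
\left(\frac{\mathrm eM}a\right)^a\exp\left(-p\binom an\right)=\mathrm e^{-n}.
\]
By Markov's inequality, at most $(1+1/n)p\binom Mn$ sets are chosen with probability at least $1/(n+1)>\mathrm e^{-n}$. Hence there is an $n$-graph $G$ on $M$ vertices that has at most this many edges and no independent set of size $a$.

Replace each vertex of $G$ by a part of size $T$. Let $H_T$ have edges of two kinds: the $n$-sets consisting of one vertex from each of $n$ parts that form an edge of $G$, and all $n$-sets meeting at most $n-j$ parts.

\begin{claim}\label{cl:alpha}
Every independent set $X$ of $H_T$ has at most $a+j$ vertices.
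\end{claim}

\begin{proof}
The parts met by $X$ form an independent set of $G$, so there are fewer than $a$ of them. Choose one representative of $X$ in each such part. If $|X|>a+j$, then $X$ has $j$ vertices that are not representatives. Together with the representatives of their parts, they form a set $Y$ with $|Y|\le2j\le n$ that meets exactly $|Y|-j$ parts. Any $n$-subset of $X$ containing $Y$ meets at most $n-j$ parts and so is an edge. This contradiction proves Claim \ref{cl:alpha}.
\end{proof}

\begin{claim}\label{cl:edges}
$\displaystyle e(H_T)\le\frac{(MT)^n}{n!}\left(\Big(1+\frac1n\Big)p+2^n\Big(\frac nM\Big)^j\right)$.
\end{claim}

\begin{proof}
There are $e(G)T^n$ edges of the first kind, and these are covered by the first term. Now choose $n$ vertices one after another, independently and uniformly at random. If they meet at most $n-j$ parts, then at least $j$ of them fall into a part that has already been met. This has probability at most $\binom nj(n/M)^j\le2^n(n/M)^j$. Each edge of the second kind arises from $n!$ of the $(MT)^n$ sequences, which proves Claim \ref{cl:edges}.
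\end{proof}

By Claim \ref{cl:alpha}, $\chi_f(H_T)\ge MT/(a+j)$. Letting $T\to\infty$ with $n$ fixed, we obtain from \eqref{eq:def} and Claim \ref{cl:edges} that
\[
L_n\le\Big(1+\frac1n\Big)\frac{(a+j)^n}{n!}\,p+\frac{(a+j)^n}{n!}\,2^n\Big(\frac nM\Big)^j .
\]
For the first term, note that
\[
\frac{(a+j)^n}{n!\binom an}=\prod_{i=0}^{n-1}\frac{a+j}{a-i}=\exp\left(\sum_{i=0}^{n-1}\frac{j+i}a+o(1)\right)=\mathrm e+o(1),
\]
while $a\ln(\mathrm eM/a)+n=(1+o(1))n^2\ln n$. For the second term, we have $(a+j)^n/n!\le2(\mathrm en)^n$ and $(n/M)^j=(10n)^{-2j}\le(10n)^{1-n}$. So this term is at most $20n(\mathrm e/5)^n=o(1)$. Therefore $L_n\le(\mathrm e+o(1))n^2\ln n$.

Finally, for $r\ge n$, Lemma \ref{lem:thin} gives $m(n,r)\le L_n(r+1)^n\le\mathrm eL_nr^n$.
\end{proof}

\section{Discussions}

Theorem \ref{thm:main} shows that list coloring and ordinary coloring lead to the same leading term for every $n$. It does not show that $m_c(n,r)=m(n,r)$ exactly, and it says nothing when $r$ is small compared with $n$. It also leaves the order of $L_n$ undetermined.

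Our error term has two sources. The edges added in Lemma \ref{lem:blowup} are negligible only when $\sum_vx_v$ is not too large, which forces us to treat the light vertices separately. In addition, Lemma \ref{lem:peel} needs all counters to be large, which forces us to freeze vertices. We have not tried to optimize the exponent $1/(6n^2)$.

For graphs there is no such loss. A graph with fewer than $\binom{r+1}2$ edges is $(r-1)$-degenerate and hence $r$-paintable, while $\chi_f(K_{r+1})=r+1$. So for $n=2$ all four functions are equal to $\binom{r+1}2$. Together with Lemma \ref{lem:thin}, this suggests that the error term should always have order at most $r^{n-1}$.

\begin{conj}
For every $n\ge2$ there is a constant $C_n$ such that $m_p(n,r)\ge L_n(r-C_n)^n$ for all $r\ge C_n$.
\end{conj}

If true, this would mean that, among $n$-graphs with at most a given number of edges, the largest list chromatic number exceeds the largest chromatic number by at most a constant depending only on $n$.

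\end{document}
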